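\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{xspace,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sap}{\ensuremath{\mathsf{SAP}}\xspace}
\newcommand{\obmr}{\textsc{Online Bipartite Matching with Recourse}\xspace}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\size}{size}

\title{A tight lower bound for shortest augmenting paths\\ in online bipartite matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
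\maketitle

\begin{abstract}
In online bipartite matching with recourse, the servers are given in advance, $n$ clients arrive one at a time, and a maximum matching has to be maintained with as few changes as possible.
The standard algorithm, \sap, augments along a shortest path after each arrival.
Chaudhuri, Daskalakis, Kleinberg, and Lin conjectured in 2009 that its total recourse is $\bigO(n\log n)$, and Bernstein, Holm, and Rotenberg proved the bound $\bigO(n\log^2 n)$.
A lower bound of $\Omega(n\log^2 n)$ was recently obtained in the malicious setting, where an adversary may replace the matching before every arrival.

We prove the lower bound $\Omega(n\log^2 n)$ for \sap in the original model, where only the algorithm changes the matching.
It holds for every tie-breaking rule, deterministic or randomized, against an oblivious adversary, and on graphs of maximum degree three.
This disproves the conjecture and shows that the worst-case recourse of \sap is $\Theta(n\log^2 n)$.
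The lower bound for the malicious setting follows as a special case.
\end{abstract}

\section{Introduction}

Augmenting along shortest paths is one of the oldest techniques for computing bipartite matchings.
It underlies the algorithm of Hopcroft and Karp~\cite{HK73}, whose analysis also shows that the augmenting paths have total length $\bigO(n\log n)$ when a matching of size $n$ is computed in a graph known in advance.
This paper determines their total length when the graph is revealed online.

We work in the model of Grove, Kao, Krishnan, and Vitter~\cite{GKKV95}.
A set of servers is fixed, and clients arrive one by one, each with a list of the servers it can use.
Unlike in the model of Karp, Vazirani, and Vazirani~\cite{KVV90}, earlier clients may be moved.
The matching must be maximum at all times, and the cost, called the \emph{recourse}, is the total number of changes to it.
Applications in hashing, scheduling, and content delivery are described in~\cite{CDKL09}.

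Grove et al.~\cite{GKKV95} showed that the optimal recourse for $n$ clients of degree at most two is $\Theta(n\log n)$.
Chaudhuri, Daskalakis, Kleinberg, and Lin~\cite{CDKL09} considered the Shortest Augmenting Path algorithm (\sap), which serves each new client along a shortest augmenting path.
They proved the bound $\bigO(n\log n)$ for random arrival orders and conjectured that it holds for all orders.
Bosek, Leniowski, Sankowski, and Zych~\cite{BLSZ14} achieved recourse $\bigO(n\sqrt n)$ on general graphs with a different algorithm.
Bernstein, Holm, and Rotenberg~\cite{BHR19} then proved that \sap has recourse $\bigO(n\log^2 n)$, a result later extended to matroid intersection~\cite{BGHKS24}.
On forests, the conjecture is true~\cite{BLSZ22}.

These worst-case analyses of \sap never use the history of the matching.
They therefore remain valid in the \emph{malicious} setting, introduced in~\cite{BLSZ18}, in which an adversary substitutes a maximum matching of its choice before each arrival.
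Balig\'acs, Bosek, Putra, Soko{\l}owski, and Zych-Pawlewicz~\cite{BBPSZ26} recently proved a tight lower bound of $\Omega(n\log^2 n)$ for that setting.
Their adversary uses its extra power at each step to clear the free servers out of a ball around the next client.
Their result thus left open the original conjecture, in which \sap works with the matching that it has produced itself.
In that model, the best known lower bound remained $\Omega(n\log n)$.

\paragraph{Our results.}
We show that the conjecture is false, and that the lower bound of~\cite{BBPSZ26} holds without the malicious adversary.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is a constant $\alpha>0$ such that, for every sufficiently large $n$, there is a distribution over instances of \obmr with the following properties.
Each instance has $n$ servers, $n$ clients, maximum degree at most three, and a perfect matching.
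For every tie-breaking rule, \sap incurs total recourse at least $\alpha n\log^2 n$ with probability at least $1-4n^{-1/3}$.
\end{restatable}

The upper bound of Bernstein, Holm, and Rotenberg~\cite[Theorem~1]{BHR19} states that \sap, with arbitrary tie-breaking, has total recourse $\bigO(n\log^2 n)$ on every instance with $n$ clients.
Hence Theorem~\ref{thm:main} is tight.

\begin{corollary}\label{cor:tight}
For every tie-breaking rule, the worst-case expected total recourse of \sap on instances with $n$ clients is $\Theta(n\log^2 n)$, even when restricted to graphs of maximum degree three.
\end{corollary}

For a deterministic rule, Theorem~\ref{thm:main} yields a single bad instance.
No single instance can be bad for all rules, because a rule that happens to follow a fixed perfect matching never moves a client.
This is why the theorem is stated for a distribution.

The main theorem of~\cite{BBPSZ26} is a consequence of ours.
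Fix a deterministic rule and a bad instance for it, and let the malicious adversary present at each step the matching that \sap would hold.
Every algorithm then pays at least as much as \sap in every step.
Theorem~\ref{thm:main} also separates forests from general graphs for \sap in the original model.

We stress that the theorem concerns \sap.
For the best possible online algorithm, the gap between $\Omega(n\log n)$ and $\bigO(n\log^2 n)$ remains open.
Our result shows that any improvement of the upper bound requires an algorithm that sometimes declines to use a shortest augmenting path.

\paragraph{Outline and overview of techniques.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:main}.

In Section~\ref{sec:instance}, we pass to a process on directed graphs that repeatedly reverses a shortest path from a given vertex to a set of outlets.
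As in~\cite{BBPSZ26}, we encode a graph by turning its edges into servers, and we trigger long augmentations by clients of degree one.

In Section~\ref{sec:network}, we build a directed graph from long paths, called \emph{wires}, whose segments are reversed back and forth many times.
We certify the shortest paths by distance labels, as in the push--relabel method~\cite{GT88}.
The main idea is to let the labels of different wires grow at different speeds, and to place arcs between wires only from a faster wire to a slower one.
Such an arc can lie on a certified path only at the moment when one endpoint overtakes the other.
Consequently, the many arcs attached to a wire for past and future use never create a shortcut.

Each additional speed multiplies the size of the graph by a constant, so $\bigO(\log n)$ speeds are available.
In Section~\ref{sec:plan}, we show that they suffice to reverse a typical wire $\Theta(\log n)$ times for each of $\Theta(\log n)$ segment lengths.
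Gaining a logarithmic factor on each of logarithmically many length scales is also the accounting in~\cite{BBPSZ26}, where the factor comes from high girth.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic graph notation.}
The edges of a directed graph are called \emph{arcs}, and the \emph{head} of the arc $vw$ is $w$.
The length $|Q|$ of a path or walk $Q$ is its number of edges or arcs.
We write $\|N\|$ for the number of arcs of a directed graph $N$.
Logarithms are to base~$2$.

\paragraph{The model.}
An instance of \obmr is a bipartite graph with a set $S$ of \emph{servers} and an ordered set $c_1,\dots,c_n$ of \emph{clients}.
Initially the algorithm knows only $S$ and holds the matching $M_0=\emptyset$.
In step $i$, it learns the neighbors of $c_i$ and must output a maximum matching $M_i$ between $\{c_1,\dots,c_i\}$ and $S$.
Its \emph{total recourse} is $\sum_{i=1}^n|M_i\oplus M_{i-1}|$, where $\oplus$ is the symmetric difference.
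A client \emph{holds} the server to which it is matched, and an unmatched server is \emph{free}.

\paragraph{Augmenting paths.}
An \emph{augmenting path} in step $i$ leads from $c_i$ to a free server, and its edges lie alternately outside and inside $M_{i-1}$.
If such a path exists, \sap chooses a shortest one, $P$, sets $M_i=M_{i-1}\oplus P$, and pays $|P|$.
Otherwise it keeps $M_{i-1}$.
This maintains a maximum matching.
An augmenting path with $j$ servers has length $2j-1$, so we may compare paths by counting their servers.
The choice among shortest paths is made by a \emph{tie-breaking rule}, which may be randomized and may depend on everything revealed so far.

\section{A tight lower bound for shortest augmenting paths}\label{sec:lower}

This section is devoted to our main result, which we recall.

\thmmain*

The proof has two independent ingredients.
Both are phrased in terms of the following process.

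\begin{definition}\label{def:network}
A \emph{network} is an acyclic directed graph $N$ with designated \emph{inlets} $x_1,\dots,x_k$ and $k$ designated \emph{outlets}.
Each vertex is incident to at most three arcs, of which at most two are incoming.
An inlet is incident to a single arc, which leaves it, and an outlet to a single arc, which enters it.

The \emph{reversal process} has $k$ rounds.
Round $i$ takes a shortest directed path $Q_i$ from $x_i$ to the set of outlets in the current graph and reverses all arcs of $Q_i$.
The network is \emph{rigid} if in every round this path exists and is unique.
In that case, we set $\cost(N):=\sum_{i=1}^k|Q_i|$.
\end{definition}

Note that an outlet becomes unreachable once it has been used.
The first ingredient says that \sap can be made to simulate the reversal process.

\begin{restatable}{proposition}{propinstance}\label{prop:instance}
Let $N$ be a rigid network with $m$ arcs, and let $\Gamma\ge2$ be an integer.
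There is a distribution over instances with at most $2\Gamma m$ clients, equally many servers, maximum degree at most three, and a perfect matching, such that for every tie-breaking rule, \sap incurs total recourse at least $\Gamma\cdot\cost(N)$ with probability at least $1-m/\Gamma$.
\end{restatable}

The second ingredient provides networks in which the average arc is reversed many times.

\begin{restatable}{proposition}{propnetwork}\label{prop:network}
For every power of two $D\ge4$, there is a rigid network $N$ with
\[
0<\|N\|\le 2^{41D}\qquad\text{and}\qquad \cost(N)\ge \frac{D^2}{224}\,\|N\|.
\]
\end{restatable}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main} using Propositions~\ref{prop:instance} and~\ref{prop:network}]
Let $D$ be the largest power of two with $2^{41D}\le n^{1/3}$.
For large $n$, we have $D\ge4$ and $D\ge(\log n)/246$.
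Let $N$ be the network from Proposition~\ref{prop:network}, let $m:=\|N\|\le n^{1/3}$, and let $\Gamma:=\lfloor n/(2m)\rfloor\ge n/(4m)$.
Proposition~\ref{prop:instance} gives a random instance with at most $n$ clients, which we pad to exactly $n$ clients and $n$ servers by appending isolated edges.
Except with probability $m/\Gamma\le 4m^2/n\le4n^{-1/3}$, the total recourse is at least
\[
\Gamma\cdot\cost(N)\ge\frac{n}{4m}\cdot\frac{D^2m}{224}=\Omega(n\log^2n).\qedhere
\]
\end{proof}

\subsection{Constructing a lower bound instance from a rigid network}\label{sec:instance}

Here we prove Proposition~\ref{prop:instance}.
Let $N'$ be obtained from $N$ by replacing each arc with a directed path of length $\Gamma$.
We encode an orientation of $N'$ by letting each arc be a server that is held by a client of its head.

\begin{definition}\label{def:instance}
The random instance resulting from $N$ and $\Gamma$ is defined as follows.
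\begin{enumerate}[label=(\arabic*)]
\item For each outlet $z$, create a path $P_z$ that alternates between $\Gamma$ servers and $\Gamma-1$ clients. These are the \emph{clients of $z$}.
\item Assign a server $s_e$ to each arc $e$ of $N'$. If $e$ enters an outlet $z$, then $s_e$ is a uniformly random server of $P_z$. Otherwise $s_e$ is a new server.
\item For each vertex $v$ of $N'$ that is neither an inlet nor an outlet, create as many \emph{clients of $v$} as $v$ has incoming arcs. Each of them is adjacent to $s_e$ for all arcs $e$ incident to $v$.
\item For each inlet $x_i$, create one \emph{client of $x_i$}, adjacent only to the server of the arc leaving $x_i$.
\end{enumerate}
The clients arrive in three phases.
The clients from~(1) come first.
The clients from~(3) follow, vertex by vertex in reverse topological order of $N'$.
The clients of $x_1,\dots,x_k$ come last, in this order.
\end{definition}

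There are $\Gamma m+k(\Gamma-1)\le2\Gamma m$ servers and equally many clients.
Every client has degree at most three.
Every arc $e$ of $N'$ has an endpoint that is a subdivision vertex and so has one client, while the other endpoint contributes at most two neighbors of $s_e$.
Hence every server also has degree at most three.

We say that a matching \emph{represents} an orientation of $N'$ if it covers all revealed clients and each server $s_e$ is held by a client of the head of $e$ in that orientation.
Then the only free servers are one server of $P_z$ for each outlet $z$ whose arc points to $z$.

\begin{lemma}\label{lem:setup}
With probability at least $1-m/\Gamma$, the matching of \sap after the second phase represents $N'$.
\end{lemma}

\begin{proof}
After the first phase, each $P_z$ contains exactly one free server.
This phase reveals nothing about the random choices in~(2).
Hence, with probability at least $1-k/\Gamma\ge1-m/\Gamma$, the server $s_e$ is matched for every arc $e$ that enters an outlet.
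Assume that this is the case.

We proceed by induction along the second phase.
When the clients of $v$ begin to arrive, the servers of the arcs leaving $v$ are already held by clients of their heads.
The servers of the arcs entering $v$ are free, since none of their neighbors has been revealed.
Thus each client of $v$ has a free neighbor, and \sap matches it without moving any other client.
Together, the clients of $v$ take exactly the servers of the arcs entering $v$.
\end{proof}

\begin{lemma}\label{lem:simulate}
Suppose that, when the client of $x_i$ arrives, the matching represents the subdivision of the graph obtained after $i-1$ rounds of the reversal process.
Then the shortest augmenting path is unique and has length at least $\Gamma|Q_i|$.
After the augmentation, the matching represents the subdivision of the graph obtained after $i$ rounds.
\end{lemma}

\begin{proof}
All directions refer to the current orientation.
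An augmenting path visits servers $s_{e_1},s_{e_2},\dots$ until it reaches the server of an arc that points to an outlet $z$.
From there it has exactly one continuation, along $P_z$ to the free server of $P_z$.
This continuation contains $\delta_z\le\Gamma-1$ further servers.

The arc $e_1$ leaves $x_i$.
Since $s_{e_j}$ is held by a client of the head of $e_j$, the arc $e_{j+1}$ either leaves that vertex or enters it.
Discard the arcs of the second kind.
The remaining arcs form a directed walk from $x_i$ to $z$, which is the subdivision of a directed walk $Q$ in the current orientation of $N$.
The augmenting path therefore has at least $\Gamma|Q|+\delta_z$ servers, with equality only if no arc was discarded.

Conversely, the path $Q_i$ gives rise to exactly one augmenting path without discarded arcs.
It has at least $\Gamma|Q_i|$ and fewer than $\Gamma(|Q_i|+1)$ servers.
By rigidity, every walk $Q\ne Q_i$ from $x_i$ to an outlet has $|Q|\ge|Q_i|+1$.
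So this augmenting path is the unique shortest one.
Augmenting along it passes the server of each arc of the subdivided path $Q_i$ to a client of the opposite endpoint, which corresponds to reversing $Q_i$.
\end{proof}

\propinstance*

\begin{proof}
Use the distribution from Definition~\ref{def:instance}, whose size and degrees we have already checked.
In the event of Lemma~\ref{lem:setup}, Lemma~\ref{lem:simulate} applies to $i=1,\dots,k$ in turn.
Hence the total recourse is at least $\Gamma\cdot\cost(N)$, and the final matching is perfect.
For any outcome of the random choices, the clients of each $P_z$ can be matched so as to cover the chosen server.
Running the second and third phases from such a matching shows that every instance in the support has a perfect matching.
\end{proof}

\subsection{Constructing rigid networks from plans}\label{sec:network}

We now reduce Proposition~\ref{prop:network} to a problem about arranging intervals.
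Informally, a \emph{step} with bottom $p$ and top $q$ stands for a bundle of path pieces, each leading from distance $q$ to distance $p$ from the outlets.
A \emph{track} lists the steps that one wire will serve, and the class of the track determines the speed of the wire.

\begin{definition}\label{def:plan}
A \emph{plan} $\Pi$ with $K$ classes and \emph{unit} $u\in\mathbb N$ is a finite nonempty collection of \emph{tracks}.
A track $W$ has a \emph{class} in $\{1,\dots,K\}$, a \emph{mass} $\mu(W)$, and its own sequence of \emph{steps} $\sigma_1,\dots,\sigma_{2g}$, where $g=g(W)$ satisfies $1\le g\le u/4$.
A step $\sigma$ has a \emph{bottom} $p(\sigma)$ and a \emph{top} $q(\sigma)>p(\sigma)$, both positive multiples of $u$, and a positive integer \emph{multiplicity} $\nu(\sigma)$.
Its \emph{length} is $\ell(\sigma):=q(\sigma)-p(\sigma)$.
Each step either has a \emph{successor} step $\sigma^+$ or is \emph{terminal}.
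We require the following.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every step $\sigma$ of a track $W$ satisfies $\nu(\sigma)\ell(\sigma)=\mu(W)$, and $\ell(\sigma_{2i-1})=\ell(\sigma_{2i})$ for $1\le i\le g$.
\item\label{P2} Consecutive steps $\sigma,\sigma'$ of a track satisfy $p(\sigma')-p(\sigma)\ge2\max\{\ell(\sigma),\ell(\sigma')\}$.
\item\label{P3} The successor $\sigma^+$ lies in a track of smaller class than $\sigma$, and satisfies $q(\sigma^+)=p(\sigma)$ and $\nu(\sigma^+)=\nu(\sigma)$. Distinct steps have distinct successors.
\end{enumerate}
The \emph{height} of $\Pi$ is the largest top of a step, and we set
\[
\cost(\Pi):=\sum_{\sigma}\nu(\sigma)\ell(\sigma),\qquad
\size(\Pi):=\sum_W\mu(W)+\sum_{\sigma\text{ terminal}}\nu(\sigma)p(\sigma).
\]
\end{definition}

Thus the mass of a track counts once towards the size, but once per step towards the cost.
The aim of this subsection is to show that the ratio between cost and size can be realized by a network.

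\begin{lemma}\label{lem:realize}
For every plan $\Pi$ with $K$ classes and height $H$, there is a rigid network $N$ with
\[
0<\|N\|\le16K4^KH\cdot\size(\Pi)\qquad\text{and}\qquad\frac{\cost(N)}{\|N\|}\ge\frac{\cost(\Pi)}{8\size(\Pi)}.
\]
\end{lemma}

\paragraph{Wires.}
Let $W$ be a track with mass $\mu$ and steps $\sigma_1,\dots,\sigma_{2g}$.
The \emph{wire} of $W$ is the following oriented tree (see Figure~\ref{fig:wire}).
Start with a directed path $v_0\to v_1\to\dots\to v_{2\mu}$.
For each $i\in\{1,\dots,g\}$, let $\ell$ and $\nu$ be the common length and multiplicity of $\sigma_{2i-1}$ and $\sigma_{2i}$.
For each $j\in\{0,\dots,\nu-1\}$, add
\begin{itemize}
\item a \emph{left port}, which is a new vertex with an arc to $v_{2\ell j+4i}$, and
\item a \emph{right port}, which is a new vertex with an arc from $v_{2\ell j+\ell+4i-3}$.
\end{itemize}
These indices are less than $2\mu$, since $4g\le u\le\ell$ and $\nu\ell=\mu$.
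Modulo $u$ they equal $4i$ and $4i-3$, so no two ports are attached to the same vertex.
The number of ports is at most $2g\mu/u\le\mu/2$.

The path between these two ports has length $\ell-1$.
We call it the $j$-th \emph{segment} of both $\sigma_{2i-1}$ and $\sigma_{2i}$.
For $\sigma_{2i-1}$, its \emph{entry} is the left port and its \emph{exit} is the right port.
For $\sigma_{2i}$, these roles are exchanged.
The segments of any one step are vertex-disjoint.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.75cm,dot/.style={circle,fill,inner sep=1.4pt},font=\small]
\draw[->] (0,0)--(10.2,0);
\foreach \a/\b in {1/3.5,6.5/9}{
  \node[dot] (L) at (\a,-0.8) {};
  \node[dot] (R) at (\b,-0.8) {};
  \node[dot] (A) at (\a,0) {};
  \node[dot] (B) at (\b,0) {};
  \draw[very thick,->] (L)--(A);
  \draw[very thick,->] (A)--(B);
  \draw[very thick,->] (B)--(R);
  \node at (\a,-1.3) {left port};
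  \node at (\b,-1.3) {right port};
}
\draw (0,1.8)--(1,1.8) (3.5,0.8)--(6.5,1.8) (9,0.8)--(10.2,0.8);
\draw[very thick,->] (1,1.8)--(3.5,0.8);
\draw[very thick,->] (6.5,1.8)--(9,0.8);
\draw (0,2.8)--(1,2.8) (3.5,3.8)--(6.5,2.8) (9,3.8)--(10.2,3.8);
\draw[very thick,->] (3.5,3.8)--(1,2.8);
\draw[very thick,->] (9,3.8)--(6.5,2.8);
\node[left] at (0,0) {wire};
\node[left] at (0,1.8) {$f_{\sigma_{2i-1}}$};
\node[left] at (0,2.8) {$f_{\sigma_{2i}}$};
\end{tikzpicture}
\caption{A wire with two segments (bold) of the steps $\sigma_{2i-1}$ and $\sigma_{2i}$. Ports of other steps are omitted. The functions of Lemma~\ref{lem:profile} are drawn above it. The first step reverses the segments and the second restores them, so that later steps can use segments of a different length.}
\label{fig:wire}
\end{figure}

\begin{lemma}\label{lem:profile}
For each step $\sigma$ of $W$, there is a function $f_\sigma$ from the vertices of the wire to the interval $[p(\sigma),q(\sigma)]$ with the following properties.
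Along each segment of $\sigma$, from entry to exit, it takes the values $q(\sigma),q(\sigma)-1,\dots,p(\sigma)+1$.
Across every other arc of the wire, it changes by less than~$1$.
\end{lemma}

\begin{proof}
Define $f_\sigma$ on the segments as required.
Two consecutive segments are joined by a path of length $\ell(\sigma)+3$, whose endpoints have received the values $q(\sigma)-1$ and $p(\sigma)+2$.
These values differ by $\ell(\sigma)-3$, so linear interpolation along the path changes the value by less than $1$ per arc.
Give each remaining vertex the value of the nearest vertex that already has one.
\end{proof}

\paragraph{The network.}
Set $\Delta:=4^KH$, and let $\lambda_a:=4^{K-a}$ for each class $a$.
For each track $W$ of class $a$ and each integer $\theta$ with $|\theta|\le(2K-a)\Delta$, take a separate copy $(W,\theta)$ of the wire of $W$.
Every track has between $2K\Delta$ and $4K\Delta$ copies.

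An \emph{event} is a triple $(\sigma,\theta,j)$, where $\sigma$ is a step of a track $W$, the copy $(W,\theta)$ exists, and $0\le j<\nu(\sigma)$.
The segment, entry, and exit of the event are those of the $j$-th segment of $\sigma$ in this copy.
If $W$ has class $a$, the \emph{time} of the event is
\[
\theta+\lambda_a\,p(\sigma).
\]
By~\ref{P2}, the steps of a fixed copy take place at strictly increasing times.

Suppose that $\sigma$ has a successor $\sigma^+$, of class $a'<a$.
The \emph{successor} of the event $(\sigma,\theta,j)$ is then $(\sigma^+,\theta',j)$, where
\[
\theta':=\theta+\lambda_a\,p(\sigma)-\lambda_{a'}\,p(\sigma^+).
\]
This is an event, because $|\theta'|\le|\theta|+\Delta\le(2K-a')\Delta$ and $\nu(\sigma^+)=\nu(\sigma)$.
It has the same time as $(\sigma,\theta,j)$.
By~\ref{P3}, distinct events have distinct successors.
Hence the events split into maximal chains of successors, which we call \emph{runs}.
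All events of a run have the same time, and the last one belongs to a terminal step.

We complete the network $N$ by adding the following for each run.
\begin{itemize}
\item A new inlet, with an arc to the entry of the first event.
\item An arc, called a \emph{link}, from the exit of each event to the entry of its successor.
\item A new directed path of length $p(\sigma)$, called a \emph{drain}, where $\sigma$ is the step of the last event, together with a link from the exit of that event to the first vertex of the drain. The last vertex of the drain is an outlet.
\end{itemize}
We order the inlets by the times of their runs, breaking ties arbitrarily.

Each port is the entry of exactly one event and the exit of exactly one event.
It therefore gains one incoming and one outgoing arc, and the degree conditions of Definition~\ref{def:network} hold.
Links lead to smaller classes or to drains, so $N$ is acyclic.
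Thus $N$ is a network.

For a run $\rho$, let $Q_\rho$ be the path that starts at its inlet, traverses the segments of its events from entry to exit, joined by its links, and ends along its drain.
We will show that these are the paths taken by the reversal process.

\paragraph{Labels.}
For every real $t$, we assign a label $h_t(v)$ to each vertex $v$ that is not an inlet.
If $v$ lies on a drain, then $h_t(v)$ is the number of arcs from $v$ to the end of the drain, regardless of~$t$.
If $v$ lies in a copy $(W,\theta)$ of class $a$, we set
\[
h_t(v):=f_\sigma(v)\qquad\text{for }t=\theta+\lambda_a\,p(\sigma),
\]
for each step $\sigma$ of $W$.
Between consecutive steps we interpolate linearly in $t$.
Before the first step and after the last one, we extend linearly with slope $1/\lambda_a$.
Labels may be negative.

\begin{lemma}\label{lem:labels}
The labels have the following properties.
\begin{enumerate}[label=(\roman*)]
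\item\label{L1} At every time, the labels of the endpoints of an arc of a wire or drain differ by at most $1$.
\item\label{L2} If $vw$ is a link of a run with time $\tau$, then $h_t(v)-h_t(w)$ is strictly increasing in $t$ and equals~$1$ at $t=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property~\ref{L1} is clear for drains.
For a wire, it holds at the times of its steps by Lemma~\ref{lem:profile}, and it is preserved by interpolation and by adding a common value to all labels.

For~\ref{L2}, let $v$ be the exit of an event with step $\sigma$.
Then $h_\tau(v)=p(\sigma)+1$.
The vertex $w$ is either the first vertex of a drain of length $p(\sigma)$ or the entry of an event with step $\sigma^+$ and time $\tau$.
Since $q(\sigma^+)=p(\sigma)$, we get $h_\tau(w)=p(\sigma)$ in both cases.

It remains to compare slopes.
Consider any vertex $v'$ in a wire of class $a$ and two consecutive steps $\sigma_i,\sigma_{i+1}$ of its track, and let $\delta:=p(\sigma_{i+1})-p(\sigma_i)$.
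By Lemma~\ref{lem:profile} and~\ref{P2},
\[
\frac{\delta}{2}\le\delta-\ell(\sigma_i)\le f_{\sigma_{i+1}}(v')-f_{\sigma_i}(v')\le\delta+\ell(\sigma_{i+1})\le\frac{3\delta}{2}.
\]
The two steps are $\lambda_a\delta$ apart in time.
Hence all slopes of $t\mapsto h_t(v')$ lie in $[1/(2\lambda_a),\,3/(2\lambda_a)]$.
Now let $a$ be the class of $v$.
If $w$ lies on a drain, its label is constant.
Otherwise $w$ has some class $a'<a$, and its slopes are at most $3/(2\lambda_{a'})\le3/(8\lambda_a)<1/(2\lambda_a)$.
In both cases the label of $v$ grows strictly faster than that of $w$.
\end{proof}

\begin{lemma}\label{lem:rigid}
The network $N$ is rigid, and the round of a run $\rho$ reverses the path $Q_\rho$.
\end{lemma}

\begin{proof}
We use induction on the rounds.
Let $\tau$ be the time of $\rho$.
So far, the process has reversed the paths of all runs with time less than $\tau$, possibly some with time $\tau$, and none with a later time.

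We first check that $Q_\rho$ is a directed path in the current graph.
Its first arc, its links, and its drain belong to no other run, so they have not been reversed.
Consider an event of $\rho$, and let its step be the $i$-th step $\sigma_i$ of its track.
In the same copy of the wire, all events of $\sigma_1,\dots,\sigma_{i-1}$ have been carried out, and no event of a later step has.
The other events of $\sigma_i$ use disjoint segments.
Each completed pair of steps has reversed the same segments twice.
Therefore, the segment of our event is directed from its left port to its right port if $i$ is odd, and in the opposite way if $i$ is even.
In both cases it is directed from entry to exit.

Next, every arc $vw$ of the current graph that is not incident to an inlet satisfies
\begin{equation}\label{eq:valid}
h_\tau(v)\le h_\tau(w)+1.
\end{equation}
For arcs of wires and drains, this is Lemma~\ref{lem:labels}\ref{L1}.
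A link that has not been reversed belongs to a run with time at least $\tau$.
By Lemma~\ref{lem:labels}\ref{L2}, it satisfies~\eqref{eq:valid}, with equality only if that time is $\tau$.
A reversed link belongs to a run with time at most $\tau$, so in its current direction $vw$ it satisfies $h_\tau(v)\le h_\tau(w)-1$.

Call an arc \emph{tight} if equality holds in~\eqref{eq:valid}.
Any directed path from the inlet of $\rho$ to an outlet begins with the arc to the first entry $v^*$ of $\rho$, and it meets no other inlet.
Outlets have label $0$.
Hence the path has length at least $1+h_\tau(v^*)$, with equality if and only if all its arcs after the first are tight.
By Lemmas~\ref{lem:profile} and~\ref{lem:labels}, the path $Q_\rho$ has this property, so it is a shortest path.

For uniqueness, we show that the only tight arc leaving a vertex $v$ of $Q_\rho$ is the next arc of $Q_\rho$.
This is clear if $v$ lies on the drain.
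Otherwise $v$ lies on the segment of an event of $\rho$, say with step $\sigma$, and the labels of this copy of the wire at time $\tau$ are given by $f_\sigma$.
By Lemma~\ref{lem:profile}, a tight wire arc leaving $v$ must be the next arc of that segment.
A tight link leaving $v$ has not been reversed and starts at the exit of an event with time $\tau$.
In this copy only the events of $\sigma$ have time $\tau$, and their segments are disjoint.
So $v$ is the exit of our event, and the link is the next arc of $Q_\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
The network $N$ is rigid by Lemma~\ref{lem:rigid}.
A copy of a wire of mass $\mu$ has $2\mu$ arcs on its main path and at most $3\mu/2$ arcs incident to its ports, including links and arcs from inlets.
Its drains have total length $\sum\nu(\sigma)p(\sigma)$, where the sum is over the terminal steps of its track.
Each track has at most $4K\Delta$ copies, so
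\[
\|N\|\le16K\Delta\cdot\size(\Pi).
\]
An event with step $\sigma$ contributes a segment of length $\ell(\sigma)-1$ and a link to the path of its run.
Each track has at least $2K\Delta$ copies, so $\cost(N)\ge2K\Delta\cdot\cost(\Pi)$.
Both claims follow, as $\Delta=4^KH$.
\end{proof}

\subsection{Constructing plans of high cost}\label{sec:plan}

It remains to find a plan with $\bigO(D)$ classes whose cost is $\Omega(D^2)$ times its size.
The difficulty lies in the terminal steps.
Their drains are used only once, so a chain of successors has to descend almost to height zero before it ends, and it has only $\bigO(D)$ classes in which to do so.
We achieve this by using steps of length about $\sqrt y$ at height $y$, and then superimposing $D$ rescaled copies of this pattern on the same tracks.

\begin{lemma}\label{lem:plan}
Let $D=2^R$ with $R\ge2$, and let $U:=16^DD^2$.
There is a plan $\Pi$ with at most $12D$ classes and height at most $D^2U$ such that
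\[
\size(\Pi)\le224\,D^3U\qquad\text{and}\qquad\cost(\Pi)\ge8\,D^5U.
\]
\end{lemma}

\begin{proof}
We use the unit $u:=D^2$.
For each \emph{scale} $j\in\{0,\dots,D-1\}$, let $w_j:=16^ju$ and $\nu_j:=16^{D-j}$, so that $\nu_jw_j=U$.

Let $I_r:=\{4^r,\dots,2\cdot4^r-1\}$.
For $y\in I_{R+1}$ and $2\le r\le R+1$, let $y_r$ be the unique element of $I_r$ that is congruent to $y$ modulo $4^r$.
Then $y_{R+1}=y$.
For $r\le R$, the difference $y_{r+1}-y_r$ is a multiple of $4^r$ that lies strictly between $2\cdot4^r$ and $7\cdot4^r$.
Hence
\[
y_{r+1}=y_r+d_r(y)\,4^r\qquad\text{with }d_r(y)\in\{3,4,5,6\}.
\]
For each $r\in\{2,\dots,R\}$, the map
\begin{equation}\label{eq:digits}
I_{R+1}\to I_r\times\{3,4,5,6\}^{R-r+1},\qquad y\mapsto\bigl(y_r,d_r(y),\dots,d_R(y)\bigr)
\end{equation}
is injective.
It is a bijection, because both sets have $4^{R+1}=4D^2$ elements.

\medskip\noindent\emph{Steps and classes.}
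For each scale $j$, each $y\in I_{R+1}$, each $r\in\{2,\dots,R\}$, and each integer $b$ with $0\le b<d_r(y)2^r$, create a step with
\[
\text{bottom }(y_r+b\,2^r)\,w_j,\qquad\text{length }2^rw_j,\qquad\text{multiplicity }\nu_j.
\]
Its class is the pair $(r,b)$.
We number the pairs with $2\le r\le R$ and $0\le b<6\cdot2^r$ in lexicographic order, which gives at most $12D$ classes.

For fixed $j$ and $y$, these steps tile the interval $[y_2w_j,\,yw_j]$, and their classes increase from bottom to top.
We declare the lowest of them terminal, and let the successor of each other one be the step directly below it.
Then~\ref{P3} holds.
Every top is at most $8D^2w_{D-1}\le D^2U$.

\medskip\noindent\emph{Tracks.}
Two steps belong to the same track if and only if they have the same class $(r,b)$, the same digits $d_r(y),\dots,d_R(y)$, and the same residue of $y_r$ modulo $2^{r+1}$.
Their scales may differ.
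We order the steps of a track by their bottoms and give the track the mass $2^rU$, which equals multiplicity times length for each of its steps.

Fix a track and a scale $j$.
By the bijection~\eqref{eq:digits}, the track contains exactly one step of scale $j$ for each $y_r\in I_r$ in its residue class.
There are $4^r/2^{r+1}=2^{r-1}$ such steps, which is an even number because $r\ge2$.
They all have length $2^rw_j$, and their bottoms form an arithmetic progression with difference twice this length.
Moreover, these bottoms lie in $[4^rw_j,\,8\cdot4^rw_j)$.
Since $w_{j+1}=16w_j$, every bottom of scale $j+1$ in the track exceeds every bottom of scale $j$ by at least
\[
4^rw_{j+1}-8\cdot4^rw_j=\tfrac12\,4^rw_{j+1}\ge2\cdot2^rw_{j+1}.
\]
Thus the scales appear in the track one after another, each with an even number of steps, and \ref{P1} and~\ref{P2} hold.
The track has $2g=D\,2^{r-1}\le u/2$ steps, as required in Definition~\ref{def:plan}.

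\medskip\noindent\emph{Size and cost.}
For a fixed $r$, the number of tracks is at most
\[
(6\cdot2^r)\cdot4^{R-r+1}\cdot2^{r+1}=48D^2.
\]
The total mass is therefore at most $48D^2\sum_{r\le R}2^rU\le96D^3U$.
There is one terminal step for each of the $4D^3$ pairs $(j,y)$, and it contributes $\nu_jy_2w_j\le32U$ to the size.
Altogether, $\size(\Pi)\le96D^3U+128D^3U=224D^3U$.

The steps of a pair $(j,y)$ contribute $(y-y_2)U\ge(4D^2-32)U\ge2D^2U$ to the cost, where we used $D\ge4$.
Hence $\cost(\Pi)\ge4D^3\cdot2D^2U=8D^5U$.
\end{proof}

We can now prove the second ingredient.

\propnetwork*

\begin{proof}
Apply Lemma~\ref{lem:realize} to the plan from Lemma~\ref{lem:plan}.
The resulting rigid network satisfies
\[
\frac{\cost(N)}{\|N\|}\ge\frac{8D^5U}{8\cdot224D^3U}=\frac{D^2}{224}
\]
and
\[
\|N\|\le16\cdot12D\cdot4^{12D}\cdot D^2U\cdot224D^3U=43008\,D^{10}\,2^{32D}\le2^{41D}.
\]
The last inequality uses $43008\le2^{4D}$ and $D^2\le2^D$, both valid for $D\ge4$.
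\end{proof}

With Propositions~\ref{prop:instance} and~\ref{prop:network} established, the proof of Theorem~\ref{thm:main} is complete.

\end{document}
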